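\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LN}{\mathcal{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\D}{\widetilde{\mathcal{D}}^{\C^*}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}
\title[The transformation formula for all parameters]{On a zeta integral of Barnes type:\\ the transformation formula for all parameters}
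\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32, 11M35, Secondary 11J20, 11J87, 40G10}
\keywords{Barnes zeta function, transformation formula, small denominators, Lindel\"of summation, subspace theorem}

\begin{abstract}
Espinoza attached a function $\LN$ to the twisted Barnes zeta function and proved a transformation formula for it. The formula requires the shift to lie in a bounded polygon, and its error term is described by a series of residues for $\re(s)<1$. We prove the formula for every shift, all periods and all twists, with an error term that is explicit in the whole $s$-plane. A functional equation of Hurwitz type, free of hypotheses on the parameters, follows.

The plain series of residues may diverge, even on Espinoza's domain. We give a necessary and sufficient condition for its convergence and determine its abscissa. For algebraic periods and twists, the abscissa is computed from the linear relations among the periods.
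\end{abstract}

\maketitle

\section*{Introduction}

Write $\e(z):=\e^{2\pi iz}$ and $\N:=\{0,1,2,\dots\}$. Given a shift $w$ and periods $a=(a_1,\dots,a_N)$ in the right half-plane, together with a twist $\theta\in\R^N$, the \textit{twisted Barnes zeta function} (see \cite{Ba} for $\theta=0$) is
\[
\zeta_N(s,w,a,\theta):=\sum_{m\in\N^N}\e(m\cdot\theta)(w+m\cdot a)^{-s}\qquad\big(\re(s)>N\big).
\]
Its product with $\Gamma(s)$ is the Mellin transform of the \textit{test function}
\[
F_N(u,w,a,\theta):=\e^{-uw}\prod_{\ell=1}^N\big(1-\e(\theta_\ell)\e^{-ua_\ell}\big)^{-1}.
\]
When the ray of integration is turned, it sweeps over poles of $F_N$. This produces identities between zeta functions and series of residues.

For $N=1$, a full turn gives the formulas of Hurwitz and Lerch. The case $N=2$ goes back to Hardy and Littlewood \cite{HL}, who met the small denominators caused by a real irrational ratio of periods; see also Miyagawa \cite{Mi}. For general $N$, Komori, Matsumoto and Tsumura \cite{KMT} and Shibukawa \cite{Sh} treated periods with pairwise non-real ratios, and Yoshimoto \cite{Yo} allowed real ratios under further hypotheses. These works restrict $w$ so that the residues do not grow exponentially.

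The closest earlier result is that of Espinoza \cite[Theorem 6]{Es}. He built from $\zeta_N$ a function $\LN_N(s,\delta)$ of $\delta=(w,a,\theta)$, and a domain $\D_N$ on which the group $G_N\cong(\{\pm1\}^N\rtimes S_N)\times\C^*$ acts. He proved that
\begin{equation}\label{TF}
\LN_N\big(s,g(\delta)\big)=J_g(s,\theta)\Big[\LN_N(s,\delta)+\rho_N^\psi(s,\delta)/\Gamma(s)\Big]
\end{equation}
for $g\in G_N$ and $\delta\in\D_N$. Here $J_g$ is an elementary factor and $\psi\in(-\pi,\pi]$ is the angle of rotation of $g$. Put $I_\psi:=[0,\psi)$ if $\psi\geq0$ and $I_\psi:=[\psi,0)$ if $\psi<0$. The error term is given for $\re(s)<1$ by
\begin{equation}\label{plain}
\sgn(-\psi)\,2\pi i\lim_{R\to\infty}\sum_{\substack{\arg(u_0)\in I_\psi\\ 0<|u_0|<R}}\res_{u=u_0}\big(F_N(u,\delta)u^{s-1}\big),
\end{equation}
and elsewhere by analytic continuation.

This theorem has three limitations. First, $\delta\in\D_N$ forces $w$ into the polygon $[0,1]a_1+\dots+[0,1]a_N$, so most Barnes zeta functions are excluded. Second, \eqref{plain} covers only a half-plane. Third, the proof in \cite{Es} takes the limit along radii that stay away from the poles, and this proviso cannot be dropped. For $a=(1,\sqrt2)$, $w=1$, $\theta=0$ and $\psi=\pi$, the unrestricted limit \eqref{plain} does not exist when $0\leq\re(s)<1$. With a Liouville number in place of $\sqrt2$, it exists for no $s$ (Example 1).

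In this article we
\begin{itemize}
\item prove \eqref{TF} for every $\delta$, with an expression for $\rho_N^\psi$ that holds in the whole $s$-plane and involves no choice of radii (Theorem \ref{main}),
\item decide exactly when the plain series of residues converges (Theorem \ref{crit} and Corollary \ref{sector}), and
\item find its abscissa of convergence, in closed form for algebraic periods and twists (Theorem \ref{absc}).
\end{itemize}
For instance, let $w$ be real, let $\theta=0$, and let the periods be positive algebraic numbers, not all commensurable. Then the residues on the positive imaginary axis form a convergent series if and only if
\[
\re(s)<1-\max_{\Lambda}\frac{|\Lambda|-1}{\rk(\Lambda)-1},
\]
where $\Lambda$ runs over the subfamilies of periods whose rank over $\Q$ is at least $2$.

The proof of \eqref{TF} combines Espinoza's rotation argument with two classical summation devices. Lindel\"of's factor $x^{-\lambda x}$ \cite{Li} absorbs the exponential growth, and a Riesz factor $(1-x/R)^N$ absorbs the small denominators. Outside the polygon, a finite sum of powers must be added to the residues. For the convergence criterion, the main point is to rule out cancellation inside the residues at multiple poles. The abscissa leads to sums of reciprocals of fractional parts, studied for example in \cite{BHV,CT,Fr,LV}. As in \cite{CT,Fr}, we approach them through the geometry of numbers. In the algebraic case, the subspace theorem plays the role that Roth's theorem has for a single irrational ratio (see \cite{St}).

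Section 1 contains the statements and two examples. Section 2 extends $\LN_N$, and Section 3 proves the transformation formula. Sections 4 and 5 deal with the convergence criterion and the abscissa. A table of abscissas closes the article.

\section{Main results}

\subsection{Extension of $\LN_N$}

We mostly keep the notation of \cite{Es}. Let $P_N:=\{1,\dots,N\}$ and $\sigma:=\re(s)$. Unless stated otherwise, arguments lie in $(-\pi,\pi]$ and powers are principal. Put $\Co:=\{z\in\C^*\,|\,-\pi/2<\arg(z)\leq\pi/2\}$. The test function $F(u)=F_N(u,\delta)$ is defined exactly on
\[
\DD_N:=\big\{(w,a,\theta)\in\C\times\C^N\times\R^N\,\big|\,\theta_\ell\notin\Z\text{ whenever }a_\ell=0\big\}.
\]
A period $a_\ell=0$ only multiplies $F_N$ by the constant $(1-\e(\theta_\ell))^{-1}$, and we let it act in the same way on $\LN_N$ and $\rho_N^\psi$. So we assume from now on that no period vanishes, and we allow $N=0$.

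The elements of $G_N$ are the maps $g=T_\Lambda R_\tau M_\alpha$ with $\Lambda\subseteq P_N$, $\tau\in S_N$ and $\alpha\in\C^*$. Here $M_\alpha(\delta):=(\alpha w,\alpha a,\theta)$, and $R_\tau$ replaces $(a_\ell,\theta_\ell)$ by $(a_{\tau^{-1}(\ell)},\theta_{\tau^{-1}(\ell)})$. The map $T_\Lambda$ subtracts $\sum_{\ell\in\Lambda}a_\ell$ from $w$, and changes the sign of $(a_\ell,\theta_\ell)$ for $\ell\in\Lambda$. One sets
\[
\psi:=\arg(\alpha),\qquad J_g(s,\theta):=(-1)^{|\Lambda|}\,\e\Big(\sum_{\ell\in\Lambda}\theta_{\tau^{-1}(\ell)}\Big)\alpha^{-s}.
\]

For $m\in\Z^N$ we write
\[
z_m:=w+m\cdot a,\qquad c_m:=(-1)^{\#\{\ell\,|\,m_\ell<0\}}\e(m\cdot\theta).
\]
An angle $\phi\in\R$ is \textit{singular} if $\e^{i\phi}a_\ell\in i\R$ for some $\ell$. Every nonzero pole of $F$ has a singular argument. If $\phi$ is not singular, consider the orthant
\[
Q_\phi:=\big\{m\in\Z^N\,\big|\,m_\ell<0\Leftrightarrow\re(\e^{i\phi}a_\ell)<0\ \ (\ell\in P_N)\big\}.
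\]
It is constant between consecutive singular angles. For any $\phi$, let $Q_\phi^-$ and $Q_\phi^+$ be its values just before and just after $\phi$. On both sets, the minimum of $\re(\e^{i\phi}z_m)$ is
\[
h_\phi:=\re(\e^{i\phi}w)+\sum_{\ell=1}^N\max\big\{0,-\re(\e^{i\phi}a_\ell)\big\}.
\]
Since $\Co$ is closed under addition, Espinoza's domain $\D_N$ consists of the $\delta$ such that $\e^{i\phi}z_m\in\Co$ for all $\phi$ and all $m\in Q_\phi^-$.

For every $\delta\in\DD_N$ we define
\begin{equation}\label{defL}
\LN_N(s,\delta):=\sum_{m\in Q_0^-,\ z_m\neq0}c_mz_m^{-s}\qquad(\sigma>N).
\end{equation}

\begin{proposition}\label{ext}
The series \eqref{defL} converges absolutely and has the following properties.
\begin{enumerate}[$(i)$]
\item It continues meromorphically to $\C$, with at most simple poles, all in $P_N$.
\item It equals $\zeta_N$ if $w$ and all the $a_\ell$ lie in $\Co$. It equals the function of \cite[Theorem 5]{Es} wherever the latter is defined.
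\item Every linear relation with constant coefficients among test functions, of any dimensions, also holds among the corresponding functions \eqref{defL}.
\end{enumerate}
\end{proposition}

\subsection{Statement of the main results}

We need three more objects. The first is the set
\[
E:=\big\{m\in\Z^N\,\big|\,z_m\neq0,\ \ m_\ell<0\Leftrightarrow z_m/a_\ell\in\Co\ \ (\ell\in P_N)\big\},
\]
which is finite (Lemma \ref{finite}). We put $u_m:=-1/z_m$ when $z_m\neq0$. The second is the number
\[
\kappa_\phi:=\sum_{m\in Q_\phi^-,\ z_m=0}c_m\ -\sum_{m\in Q_\phi^+,\ z_m=0}c_m .
\]
For given periods, all the $\kappa_\phi$ vanish unless $w$ belongs to a certain discrete set. The third is a kernel that depends on neither $\delta$ nor $s$. For large $R$, let
\[
K_R(x):=\Big(1-\frac xR\Big)^Nx^{-\lambda x},\qquad \lambda=\lambda_R:=\frac{\exp(i/\log\log R)}{\sqrt{\log R}}.
\]
In a residue at a point $t\e^{i\phi}$ with $t>0$, the power $u^{s-1}$ is taken with argument near $\phi$.

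\begin{theorem}\label{main}
Let $\delta\in\DD_N$ be arbitrary.
\begin{enumerate}[$(i)$]
\item For every $\phi\in\R$ and every $s\in\C$, the limit
\begin{align*}
H_\phi(s):=\lim_{R\to\infty}\bigg[&\sum_{0<t<R}\res_{u=t\e^{i\phi}}\big(F_N(u,\delta)u^{s-1}K_R(\e^{-i\phi}u)\big)\\
&\quad-\frac{\kappa_\phi\e^{i\phi s}}{2\pi i}\Big(\frac1s+\int_1^RK_R(x)x^{s-1}dx\Big)\bigg]
\end{align*}
exists. The second line is omitted if $\kappa_\phi=0$, and $s=0$ is excluded if $\kappa_\phi\neq0$. The function $H_\phi(s)+\kappa_\phi/(2\pi is)$ is entire, and $H_\phi=0$ unless $\phi$ is singular.
\item For every $g\in G_N$, the transformation formula \eqref{TF} holds as an identity of meromorphic functions on $\C$, with
\[
\rho_N^\psi(s,\delta):=\sgn(-\psi)\,2\pi i\bigg[\sum_{\phi\in I_\psi}H_\phi(s)-\frac1{\Gamma(1-s)}\sum_{\substack{m\in E\\ \arg(u_m)\in I_\psi}}c_mu_m^s\bigg].
\]
\end{enumerate}
\end{theorem}

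On $\D_N$ one has $E=\emptyset$ and $\kappa_\phi=0$, so only the residues remain. A full turn gives the following functional equation. By Proposition \ref{ext}, it applies to every twisted Barnes zeta function.

\begin{corollary}\label{FE}
For every $\delta\in\DD_N$,
\[
\LN_N(s,\delta)=\sum_{m\in E}c_mz_m^{-s}-\e^{-i\pi s}\,\Gamma(1-s)\sum_{0\leq\phi<2\pi}H_\phi(s).
\]
\end{corollary}

Since $w$ is no longer tied to a polygon, the signed permutations may be replaced by all affine automorphisms of $\Z^N$. We use the theorem of Lawrence and Khovanskii--Pukhlikov (see \cite[Theorem 3.1]{BP}). It assigns to each rational polyhedron $\Pi\subseteq\R^N$ a rational function $f_\Pi$, linear in the indicator function of $\Pi$. This function is zero if $\Pi$ contains a line, and otherwise it is the sum of $\sum_{m\in\Pi\cap\Z^N}x^m$. It is a linear combination of terms $x^{v_0}\prod_{i\geq1}(1-x^{v_i})^{-1}$ with $v_i\in\Z^N$.

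Suppose that no nonzero $v\in\Z^N$ satisfies both $v\cdot a=0$ and $v\cdot\theta\in\Z$. Then
\[
F_\Pi(u,\delta):=\e^{-uw}f_\Pi\big(\e(\theta_1)\e^{-ua_1},\dots,\e(\theta_N)\e^{-ua_N}\big)
\]
is a linear combination of test functions. Let $\LN_\Pi$ and $\rho_\Pi^\psi$ be the same combinations of the corresponding functions $\LN$ and $\rho^\psi$. For $\Pi=[0,\infty)^N$ they are $\LN_N$ and $\rho_N^\psi$.

\begin{corollary}\label{affine}
For such $\delta$, the functions $\LN_\Pi$ and $\rho^\psi_\Pi$ are well defined. Let $\chi(m)=Am+v$ with $A\in\mathrm{GL}_N(\Z)$ and $v\in\Z^N$, and put $\delta^\chi:=(w+v\cdot a,aA,\theta A)$. Then, for all $\alpha\in\C^*$ and $\psi=\arg(\alpha)$,
\[
\LN_\Pi\big(s,M_\alpha(\delta^\chi)\big)=\e(-v\cdot\theta)\,\alpha^{-s}\Big[\LN_{\chi(\Pi)}(s,\delta)+\rho^\psi_{\chi(\Pi)}(s,\delta)/\Gamma(s)\Big].
\]
\end{corollary}

Barnes zeta functions of general cones also occur in the cocycles of Espinoza \cite{Es2} and Bekki \cite{Be}.

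Next we ask when the kernel can be dispensed with. Fix a singular angle $\phi$. Let $\JJ$ be the set of $j\in P_N$ with $\e^{i\phi}a_j\in i\R$. For $j\in\JJ$ and $t\in\R$, put
\[
b_j:=\frac{\e^{i\phi}a_j}{2\pi i}\in\R,\qquad d_j(t):=\|tb_j-\theta_j\|,
\]
where $\|\cdot\|$ is the distance to the nearest integer. We call $\phi$ \textit{commensurable} if all the ratios $b_j/b_k$ are rational, and \textit{incommensurable} otherwise. The poles of $F$ on the ray of angle $\phi$ are the points $t\e^{i\phi}$ with $t$ in
\[
\Po:=\{t>0\,|\,d_j(t)=0\text{ for some }j\in\JJ\}.
\]
The order $\nu(t)$ of such a pole is the number of $j$ with $d_j(t)=0$. Let $d(t)$ be the least nonzero $d_j(t)$, or $1$ if there is none. Define
\[
D(t):=d(t)^{\nu(t)-1}\prod_{d_j(t)\neq0}d_j(t),\qquad S_\phi(s):=\sum_{t\in\Po}\res_{u=t\e^{i\phi}}\big(F_N(u,\delta)u^{s-1}\big),
\]
the series being summed in order of increasing $t$.

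\begin{theorem}\label{crit}
Let $\delta\in\DD_N$, let $\phi$ be singular, and let $s\in\C\smallsetminus P_N$. Then $S_\phi(s)$ converges if and only if both of the following conditions hold:
\begin{enumerate}[$(a)$]
\item $t^{\sigma-1}\e^{-h_\phi t}/D(t)\to0$ as $t\to\infty$ in $\Po$;
\item $\kappa_\phi=0$ or $\sigma<0$.
\end{enumerate}
In that case $S_\phi(s)=H_\phi(s)$. The restriction $s\notin P_N$ is needed only for the necessity of the conditions, and only if $\phi$ is commensurable.
\end{theorem}

The limit \eqref{plain} mixes several rays, but their divergences cannot cancel on an open set.

\begin{corollary}\label{sector}
Let $\delta\in\DD_N$ and $\psi\in(-\pi,\pi]$, and let $U\subseteq\C\smallsetminus P_N$ be open. The limit \eqref{plain} exists for all $s\in U$ if and only if $(a)$ and $(b)$ hold for all $s\in U$ and all singular $\phi\in I_\psi$.
\end{corollary}

If $\phi$ is commensurable, $D$ takes finitely many values and Theorem \ref{crit} is completely explicit. Suppose that $\phi$ is incommensurable. For $\Lambda\subseteq\JJ$, let $\rk(\Lambda)$ be the dimension of $\sum_{j\in\Lambda}\Q b_j$. We call $\Lambda$ \textit{compatible} if every relation $\sum_{j\in\Lambda}n_jb_j=0$ with $n_j\in\Z$ implies $\sum_{j\in\Lambda}n_j\theta_j\in\Z$. Put
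\[
\omega_\phi:=\limsup_{t\in\Po,\ t\to\infty}\frac{-\log D(t)-h_\phi t}{\log t},\qquad
\Omega_\phi:=\max_{\substack{\Lambda\text{ compatible}\\ \rk(\Lambda)\geq2}}\frac{|\Lambda|-1}{\rk(\Lambda)-1}.
\]
A pair of rank $2$ is always compatible, so $\Omega_\phi\geq1$.

\begin{theorem}\label{absc}
Let $\delta\in\DD_N$ and let $\phi$ be incommensurable.
\begin{enumerate}[$(i)$]
\item The series $S_\phi(s)$ converges absolutely for $\sigma<1-\omega_\phi$, and diverges for $\sigma>1-\omega_\phi$.
\item If $h_\phi=0$, it diverges for $\sigma\geq0$. If in addition $\theta=0$, it diverges for $\sigma\geq1-\Omega_\phi$.
\item Suppose that $b_j/b_k$ and $\theta_j$ are algebraic for all $j,k\in\JJ$. Then $\omega_\phi$ equals $-\infty$, $\Omega_\phi$ or $+\infty$ according as $h_\phi$ is positive, zero or negative.
\end{enumerate}
\end{theorem}

In both examples below, $w$ is real, the periods are positive and $\phi=\pi/2$. Thus $h_\phi=0$, and $\phi$ is the only singular angle in $I_\pi$.

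\medskip
\noindent\textbf{Example 1.} Let $a=(1,\xi)$ with $\xi$ irrational, let $\theta=0$, and let $0<w<1+\xi$. Then $\delta\in\D_2$. The residue at $u=2\pi ik$ is
\[
(2\pi ik)^{s-1}\frac{\e(-kw)}{1-\e(-k\xi)},
\]
whose modulus has order $k^{\sigma-1}/\|k\xi\|$. Since $\|k\xi\|<1/k$ infinitely often, the limit \eqref{plain} with $\psi=\pi$ does not exist for $\sigma\geq0$. By Theorem \ref{absc}, the abscissa is $2-\mu(\xi)$, where $\mu(\xi)\in[2,\infty]$ is the irrationality exponent. This is the situation studied in \cite{HL}.

\medskip
\noindent\textbf{Example 2.} Let $\theta=0$. For the periods
\[
(1,\sqrt2,\sqrt3),\qquad(1,\sqrt2,\sqrt3,1+\sqrt2+\sqrt3),\qquad(1,\sqrt2,1+\sqrt2),
\]
the series converges exactly for $\sigma<0$, $\sigma<-1/2$ and $\sigma<-1$ respectively. In the last case, the twist $\theta=(0,0,1/2)$ makes $\{1,2,3\}$ incompatible and moves the abscissa back to $0$.

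\section{The function $\LN$}

From now on, implied constants and the positive constants $c,C$ may depend on $\delta$ and $s$, and may change from line to line.

Let $\phi$ be non-singular and $m\in Q_\phi$. Then $m_\ell\,\re(\e^{i\phi}a_\ell)\geq c|m_\ell|$ for all $\ell$, so
\begin{equation}\label{proper}
\re(\e^{i\phi}z_m)\geq c\sum_\ell|m_\ell|-|w|\qquad(m\in Q_\phi),
\end{equation}
where $c$ also depends on $\phi$. Hence \eqref{defL} converges absolutely. Expanding each factor of $F$ in powers of whichever of $\e^{\pm ua_\ell}$ is smaller, we obtain
\begin{equation}\label{expand}
F(u)=\sum_{m\in Q_\phi}c_m\e^{-uz_m}\qquad(u=t\e^{i\phi},\ t>0).
\end{equation}

\begin{lemma}\label{finite}
A point $m$ lies in $E$ if and only if $z_m\neq0$ and $m\in Q^+_{\arg(u_m)}$. The set $E$ is finite. If $\delta\in\D_N$, then $E=\emptyset$, and $h_\phi\geq0$ and $\kappa_\phi=0$ for all $\phi$.
\end{lemma}

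\begin{proof}
Let $z_m\neq0$ and $\phi=\arg(u_m)$, so that $\e^{i\phi}z_m=-|z_m|$. We have $\re(\e^{i\phi'}a_\ell)<0$ for $\phi'$ slightly larger than $\phi$ exactly when $\arg(a_\ell/z_m)\in[-\pi/2,\pi/2)$. This means $z_m/a_\ell\in\Co$, which proves the first claim.

For $m\in E$ it follows that $|z_m|\leq-h_\phi\leq|w|$. There are finitely many orthants, and by \eqref{proper} each $Q_\phi^+$ contains finitely many such $m$.

If $\delta\in\D_N$, then $h_\phi\geq0$ for all $\phi$, so $E=\emptyset$. Also $z_m\neq0$ on every $Q_\phi^\pm$, so $\kappa_\phi=0$.
\end{proof}

Fix $\beta\in(0,\pi/4)$ such that $[-\beta,\beta]$ contains no nonzero singular angle. Then $Q_0^\pm=Q_{\pm\beta}$. Put
\[
Z^\pm(s):=\sum_{m\in Q_0^\pm,\ z_m\neq0}c_mz_m^{-s},\qquad k^\pm:=\sum_{m\in Q_0^\pm,\ z_m=0}c_m,
\]
so that $Z^-=\LN_N$ and $\kappa_0=k^--k^+$. Let $Y^\pm$ be the finite set of $m\in Q_0^\pm$ with $z_m\neq0$ and $\re(\e^{\pm i\beta}z_m)\leq0$. Define $G^\pm$ by
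\begin{equation}\label{split}
F(u)=G^\pm(u)+\sum_{m\in Y^\pm}c_m\e^{-uz_m}+k^\pm.
\end{equation}
By \eqref{proper} and \eqref{expand}, $G^\pm$ decays exponentially on the ray of angle $\pm\beta$.

Fix $r_0\in(0,1)$ smaller than the modulus of every nonzero pole of $F$. Let $\gamma_\vartheta$ be the path that runs along $|u|=r_0$ from $r_0$ to $r_0\e^{i\vartheta}$, and then radially to infinity. For $z\neq0$ and $|\vartheta+\arg(z)|<\pi/2$, put
\[
I(z,s):=\int_{\gamma_\vartheta}\e^{-uz}u^{s-1}du.
\]
By Cauchy's theorem this does not depend on $\vartheta$. The functions
\[
B^\pm(s):=\int_{\gamma_{\pm\beta}}G^\pm(u)u^{s-1}du+\sum_{m\in Y^\pm}c_mI(z_m,s)
\]
are entire. Finally, if $F(u)=\sum_{k\geq-N}f_ku^k$ near $0$, put $\MM(s):=\sum_kf_kr_0^{s+k}/(s+k)$. This function is meromorphic, with at most simple poles at the integers $\leq N$.

\begin{lemma}\label{mellin}
For $\sigma>N$ we have $\Gamma(s)Z^\pm(s)=B^\pm(s)+\MM(s)-k^\pm r_0^s/s$. In particular, $B^\pm$ does not depend on $\beta$.
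\end{lemma}

\begin{proof}
If $|\vartheta+\arg(z)|<\pi/2$, the integral of $\e^{-uz}u^{s-1}$ over the whole ray of angle $\vartheta$ is $\Gamma(s)z^{-s}$. This applies with $\vartheta=\pm\beta$ to every term in the expansion of $G^\pm$, and \eqref{proper} allows termwise integration. It applies with a suitable $\vartheta$ to each $m\in Y^\pm$. Now deform each ray into $[0,r_0]$ followed by $\gamma_\vartheta$. The paths $\gamma_\vartheta$ contribute $B^\pm(s)$. By \eqref{split}, the segments contribute $\int_0^{r_0}(F(u)-k^\pm)u^{s-1}du$, which is $\MM(s)-k^\pm r_0^s/s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ext}]
Part (i) follows from Lemma \ref{mellin} on dividing by $\Gamma(s)$.

For (ii), let $\Lambda:=\{\ell\,|\,a_\ell\in-\Co\}$. The set $Q_0^-$ consists of the $m$ that are negative exactly on $\Lambda$. The substitution $m_\ell\mapsto-1-m_\ell$ $(\ell\in\Lambda)$ turns \eqref{defL} into $(-1)^{|\Lambda|}\e(-\sum_{\ell\in\Lambda}\theta_\ell)\,\zeta_N(s,T_\Lambda(\delta))$ whenever the shift of $T_\Lambda(\delta)$ lies in $\Co$. This condition defines the domain of Espinoza's function, and this is the value found for it in \cite[\S4.1]{Es}.

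For (iii), expand all the test functions in the relation by \eqref{expand}, with a common small $\phi<0$, and collect equal exponents. We get $\sum_zc(z)\exp(-t\e^{i\phi}z)=0$ for all $t>0$. Suppose that some $c(z)$ is nonzero. The finitely many such $z$ with least $\re(\e^{i\phi}z)$ then yield a nonzero trigonometric polynomial in $t$ that tends to $0$ at infinity. This is impossible. So all the $c(z)$ vanish, and hence so does $\sum_{z\neq0}c(z)z^{-s}$.
\end{proof}

\section{The transformation formula}

\subsection{Crossing one ray}

Let $\gamma_{\vartheta,R}$ be the path that follows $\gamma_\vartheta$ up to $R\e^{i\vartheta}$ and then goes along $|u|=R$ to $R$. We call its last part the \textit{outer arc}.

If $|u|=R$ and $|\arg(u)|\leq\beta$, then $|\re(ua_\ell)|\gg|\im(u)|\gg|u-R|$ for every $\ell$. Moreover $|\re(ua_\ell)|\gg R$ if $a_\ell\notin i\R$. Therefore
\[
|1-\e(\theta_\ell)\e^{-ua_\ell}|\geq|1-\e^{-\re(ua_\ell)}|\gg\min\{1,|u-R|\}\max\{1,|\e^{-ua_\ell}|\},
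\]
and so
\begin{equation}\label{arc}
|F(u)|\ll\e^{-Rh_{\arg(u)}}\min\{1,|u-R|\}^{-N}\qquad(|u|=R,\ |\arg(u)|\leq\beta).
\end{equation}

\begin{proposition}\label{cross}
For every $s\in\C$ we have, as $R\to\infty$,
\[
2\pi i\sum_{0<t<R}\res_{u=t}\big(F(u)u^{s-1}K_R(u)\big)=B^-(s)-B^+(s)+\kappa_0\int_{r_0}^RK_R(x)x^{s-1}dx+o(1).
\]
\end{proposition}

\begin{proof}
The poles of $F$ have order at most $N$, so $FK_R$ is holomorphic at $u=R$. Hence the left side is the integral of $Fu^{s-1}K_R$ over $\gamma_{-\beta,R}$ minus its integral over $\gamma_{\beta,R}$. We insert \eqref{split} in each. The constants $k^\pm$ give the term with $\kappa_0$. It remains to show that, for $z\neq0$,
\begin{align}
\int_{\gamma_{\pm\beta,R}}G^\pm(u)u^{s-1}K_R(u)\,du&\longrightarrow\int_{\gamma_{\pm\beta}}G^\pm(u)u^{s-1}du,\label{limG}\\
\int_{\gamma_{\pm\beta,R}}\e^{-uz}u^{s-1}K_R(u)\,du&\longrightarrow I(z,s).\label{limz}
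\end{align}

Write $\lambda=\varepsilon\e^{i\eta}$, where $\varepsilon=(\log R)^{-1/2}$ and $\eta=1/\log\log R$. Consider the points
\begin{equation}\label{region}
u=x\e^{i\vartheta},\qquad r_0\leq x\leq R,\qquad|\vartheta+\eta|\leq(\pi-\eta)/2.
\end{equation}
For large $R$ they satisfy $|\vartheta|\leq2$ and $\cos(\vartheta+\eta)\geq\eta/4$. We have
\[
\re(\lambda u\log u)=\varepsilon x\big(\cos(\vartheta+\eta)\log x-\vartheta\sin(\vartheta+\eta)\big)\geq-C\varepsilon x.
\]
Using $|\e^\xi-1|\leq|\xi|\max\{1,|\e^\xi|\}$ and $1/R\leq\varepsilon$, we find that on \eqref{region}
\begin{align}
|K_R(u)-1|&\ll\varepsilon x^2\e^{C\varepsilon x},\label{K1}\\
|K_R(u)|&\leq|1-u/R|^N\e^{-A_RR}\qquad\text{if }x=R,\label{K2}
\end{align}
where $A_R:=\varepsilon(\frac\eta4\log R-2)$ tends to infinity.

On the outer arc of $\gamma_{\pm\beta,R}$, estimate \eqref{arc} gives $|1-u/R|^N|G^\pm(u)|\ll\e^{CR}$. So this arc contributes $o(1)$ to \eqref{limG}, by \eqref{K2}. On the rest of the path $G^\pm(u)\ll\e^{-c|u|}$, and \eqref{K1} proves \eqref{limG}.

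The integrand in \eqref{limz} is holomorphic off $(-\infty,0]$. We may therefore replace the path by $\gamma_{\vartheta,R}$ with $\vartheta:=-(\arg(z)+\eta)/2$. Since $-\pi<\arg(z)\leq\pi$, for large $R$ we have
\[
|\vartheta+\eta|=|\vartheta+\arg(z)|=|\arg(z)-\eta|/2\leq(\pi-\eta)/2.
\]
So the new path lies in \eqref{region}, and $|\e^{-uz}|\leq\e^{-\eta|uz|/4}$ on the ray of angle $\vartheta$. The outer arc contributes $o(1)$ by \eqref{K2}. Note that $\varepsilon=o(\eta^k)$ for every $k$. By \eqref{K1}, replacing $K_R$ by $1$ on the rest of the path causes an error
\[
\ll\varepsilon+\varepsilon\int_0^\infty x^{|\sigma|+1}\e^{-\eta|z|x/8}dx\ll\varepsilon\eta^{-|\sigma|-2}=o(1).
\]
The part of $\gamma_\vartheta$ beyond $|u|=R$ contributes $O(\eta^{-|\sigma|-1}\e^{-\eta|z|R/8})=o(1)$ to $I(z,s)$. This proves \eqref{limz}.
\end{proof}

\subsection{On Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
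Since $K_R\to1$ uniformly on $[r_0,1]$, Proposition \ref{cross} shows that the limit $H_0(s)$ exists. Together with Lemma \ref{mellin}, it gives
\begin{equation}\label{H0}
2\pi i\,H_0(s)=B^-(s)-B^+(s)-\kappa_0r_0^s/s=\Gamma(s)\big(Z^-(s)-Z^+(s)\big).
\end{equation}
We have $F_N(u,M_\alpha(\delta))=F_N(\alpha u,\delta)$. So the expression defining $H_\phi$ for $\delta$ is $\e^{i\phi s}$ times the expression defining $H_0$ for $M_{\e^{i\phi}}(\delta)$. If $\phi$ is not singular, there are no residues and $\kappa_\phi=0$. This proves (i).

For (ii), we may assume that $\sigma>N$. For $\phi\in\R$ put
\[
L_\phi(s):=\e^{i\phi s}\LN_N\big(s,M_{\e^{i\phi}}(\delta)\big)=\sum_{m\in Q_\phi^-,\ z_m\neq0}c_m\e^{i\phi s}(\e^{i\phi}z_m)^{-s}.
\]
On $Q_0^\pm$ we have $\re(z_m)\geq-|w|$ and $|z_m|\to\infty$. So only finitely many of these $z_m$ have $|\arg(z_m)|>2\pi/3$. Hence, for all small $|\phi|$ and all these $m$, we have $\e^{i\phi s}(\e^{i\phi}z_m)^{-s}=z_m^{-s}$ unless $\phi>0$ and $z_m<0$. In that case the value is $z_m^{-s}+2i\sin(\pi s)u_m^s$.

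It follows that $L_\phi=Z^-$ for small $\phi\leq0$. For small $\phi>0$, Lemma \ref{finite} gives
\[
L_\phi(s)=Z^+(s)+2i\sin(\pi s)\sum_{m\in E,\ u_m>0}c_mu_m^s.
\]
Apply this to all rotations of $\delta$, which have the same set $E$. We find that $\phi\mapsto L_\phi$ is a left-continuous step function. By \eqref{H0} and the reflection formula for $\Gamma$, the jump of $\Gamma(s)L_\phi(s)$ at $\phi$ is
\begin{equation}\label{jump}
-2\pi i\bigg[H_\phi(s)-\frac{\e^{i\phi s}}{\Gamma(1-s)}\sum_{m\in E,\ \e^{-i\phi}u_m>0}c_m|u_m|^s\bigg].
\end{equation}
Adding the jumps in $I_\psi$ gives $\Gamma(s)(L_\psi-L_0)=\rho_N^\psi$. Positive dilations do not change arguments, so $\LN_N(s,M_\alpha(\delta))=\alpha^{-s}L_\psi(s)$. This proves \eqref{TF} for $g=M_\alpha$.

If $g=T_\Lambda R_\tau$, then $J_g$ does not depend on $s$, and $F_N(u,g(\delta))=J_gF_N(u,\delta)$ by direct computation. By Proposition \ref{ext} (iii), the same relation holds for $\LN_N$. Composing the two cases finishes the proof.
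\end{proof}

\begin{proof}[Proof of Corollaries \ref{FE} and \ref{affine}]
We have $L_{2\pi}=\e(s)L_0$ and $\Gamma(s)(\e(s)-1)=2\pi i\,\e^{i\pi s}/\Gamma(1-s)$. If $u_m=|u_m|\e^{i\phi}$ with $0\leq\phi<2\pi$, then $\e^{i(\phi-\pi)s}|u_m|^s=z_m^{-s}$. So Corollary \ref{FE} follows by adding the jumps \eqref{jump} over $[0,2\pi)$.

By Proposition \ref{ext} (iii), $\LN_\Pi$ depends only on the function $F_\Pi$. Applying \eqref{TF} with $g=M_\alpha$ to each term gives the case $\chi=\mathrm{id}$ of Corollary \ref{affine}. It also shows that $\rho_\Pi^\psi$ is well defined. The substitution $m\mapsto\chi(m)$ in the generating series gives $F_\Pi(u,\delta^\chi)=\e(-v\cdot\theta)F_{\chi(\Pi)}(u,\delta)$. Replace $u$ by $\alpha u$ and use Proposition \ref{ext} (iii) once more.
\end{proof}

\section{The series of residues}

In this section and the next, we rotate $\delta$ so that the singular angle under study is $\phi=0$. We drop the subscript from $h_\phi$, $\omega_\phi$ and $\Omega_\phi$, and write
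\[
r(t):=\res_{u=t}\big(F(u)u^{s-1}\big),\qquad W(t):=t^{\sigma-1}\e^{-ht}.
\]
Let $w':=w-\sum_{\re(a_\ell)<0}a_\ell$, so that $\re(w')=h$. For bounded $\im(u)$ and large $\re(u)$,
\begin{equation}\label{local}
F(u)=C_0\,f(u)\big(1+O(\e^{-c\,\re(u)})\big),\qquad f(u):=\e^{-uw'}\prod_{j\in\JJ}\big(1-\e(\theta_j-ub_j)\big)^{-1}.
\end{equation}
Here $|C_0|=1$, and the error term is holomorphic. Note also that
\[
d(t)D(t)=\prod_{j\in\JJ}\max\{d_j(t),d(t)\},\qquad d(t)^{N}\leq D(t)\leq d(t)\leq1\qquad(t\in\Po).
\]

\subsection{Partial sums}

Call $R$ \textit{admissible} if $d_j(R)\geq c_0$ for all $j\in\JJ$. The non-admissible points of a unit interval have measure $O(c_0)$. We fix $c_0>0$ so small that every unit interval contains an admissible point. For $\delta\in\D_N$, the next lemma is essentially \cite[Proposition 20]{Es}.

\begin{lemma}\label{partial}
Suppose that $W(t)\to0$; that is, either $h>0$, or $h=0$ and $\sigma<1$. Then, as $R\to\infty$ through admissible values,
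\[
2\pi i\sum_{t\in\Po,\ t<R}r(t)=B^-(s)-B^+(s)+\kappa_0\int_{r_0}^Rx^{s-1}dx+o(1).
\]
\end{lemma}

\begin{proof}
It is enough to prove \eqref{limG} and \eqref{limz} with $1$ in place of $K_R$, for $z=z_m$ with $m\in Y^\pm$. We are free to decrease $\beta$. For admissible $R$, the denominators with $j\in\JJ$ are bounded below on a disc of fixed radius about $R$. So \eqref{arc} improves to $|F(u)|\ll\e^{-Rh_{\arg(u)}}$.

If $h>0$, take $\beta$ so small that $h_\vartheta\geq h/2$ for $|\vartheta|\leq\beta$. Then $G^\pm=F$, and the outer arcs are exponentially small.

Let $h=0$, so that $\re(z_m)\geq0$ on $Q_0^\pm$. The finite sets $Y^\pm$ shrink as $\beta$ decreases, and for small $\beta$ they contain only points with $z_m\in i\R$. For such $z=z_m$, use the path $\gamma_{\vartheta,R}$ with $\vartheta=-\arg(z)$. On its outer arc $|\e^{-uz}|=\e^{-|z||\im(u)|}$. So this arc contributes $O(R^{\sigma-1})$, and \eqref{limz} follows.

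In the same way, \eqref{limG} follows once we show that $G^\pm(u)\ll\e^{-c|\im(u)|}$ on the outer arc of $\gamma_{\pm\beta,R}$. If $|\im(u)|\leq1$, then $Rh_{\arg(u)}=O(1)$. So $F$ is bounded there, as are the exponentials in \eqref{split}. Otherwise write $u=x+y\e^{\pm i\beta}$ with $x\geq0$ and $y=|\im(u)|/\sin\beta\geq1$. By \eqref{expand},
\[
|G^\pm(u)|\leq\sum_m\exp\big(-y\,\re(\e^{\pm i\beta}z_m)\big)\ll\e^{-cy},
\]
where $m$ runs over the points of $Q_0^\pm$ with $\re(\e^{\pm i\beta}z_m)>0$.
\end{proof}

\subsection{The size of the residues}

The residue at a multiple pole may be small by accident. The next lemma shows that this cannot happen at all the poles of a cluster.

\begin{lemma}\label{size}
For $t\in\Po$ we have $|r(t)|\ll W(t)/D(t)$. Conversely, there is $c_1>0$ with the following property. If $t\in\Po$, $t\geq1/c_1$ and $d(t)\leq c_1$, then some $t'\in\Po$ with $|t'-t|\leq1$ satisfies $|r(t')|\geq c_1W(t)/D(t)$.
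\end{lemma}

\begin{proof}
The circle $|u-t|=d(t)/(2\max_j|b_j|)$ encloses no pole other than $t$. On it, $|1-\e(\theta_j-ub_j)|\asymp\max\{d_j(t),d(t)\}$. So the upper bound follows from \eqref{local}.

Suppose that the converse fails. Then there are poles $t_k\to\infty$ with $\epsilon_k:=d(t_k)\to0$, such that all residues within distance $1$ of $t_k$ are $o(W(t_k)/D(t_k))$. Choose $y_{jk}\equiv t_kb_j-\theta_j\pmod 1$ with $|y_{jk}|=d_j(t_k)$. After passing to a subsequence, each of the functions
\[
x\longmapsto\frac{1-\e(-y_{jk}-\epsilon_kb_jx)}{\max\{|y_{jk}|,\epsilon_k\}}\qquad(j\in\JJ)
\]
converges locally uniformly on $\C$. If $|y_{jk}|/\epsilon_k\to\infty$, the limit is a nonzero constant. If $y_{jk}/\epsilon_k\to y_j\in\R$, it is a nonzero multiple of $y_j+b_jx$. We may assume that one of these cases occurs for each $j$, that $y_j=0$ for some $j$, and that $|y_j|=1$ for another. By \eqref{local}, along a further subsequence,
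\begin{equation}\label{blow}
\epsilon_k\frac{D(t_k)}{W(t_k)}F(t_k+\epsilon_kx)(t_k+\epsilon_kx)^{s-1}\longrightarrow\frac1{q(x)}
\end{equation}
locally uniformly off the roots of $q$. Here $q$ is a polynomial with at least two distinct roots.

Some residue of $1/q$ is nonzero. Otherwise, its primitive vanishing at infinity would be a rational function with at most $\deg(q)-2$ poles, counted with multiplicity, and with a zero of order $\deg(q)-1$ at infinity. Integrate \eqref{blow} over a small circle about a root with nonzero residue. The right side gives a nonzero number. The left side gives $2\pi i\,D(t_k)/W(t_k)$ times a sum of at most $N$ residues $r(t')$ with $t'-t_k\to0$, and so tends to $0$. This is a contradiction.
\end{proof}

In the commensurable case there are no clusters, and we need a different argument.

\begin{lemma}\label{comm}
Suppose that the angle $0$ is commensurable, that $s\notin P_N$, and that $r(t)\to0$ but $W(t)\not\to0$. Then $h=0$, $\sigma\geq1$, and
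\[
\sum_{t\in\Po,\ t<R}r(t)=C_1R^{s-1}\big(1+o(1)\big)+C_2(s),
\]
where $C_1\neq0$ does not depend on $s$. In particular, the series diverges.
\end{lemma}

\begin{proof}
Choose $T>0$ with $Tb_j\in\Z$ for all $j\in\JJ$. The principal part of $f$ at $t\in\Po$ has the form $\e^{-tw'}\sum_{k<\nu(t)}p_k(t)(u-t)^{-k-1}$, where the $p_k$ have period $T$ and $p_{\nu(t)-1}(t)\neq0$. By \eqref{local},
\begin{equation}\label{rescomm}
r(t)=C_0\,\e^{-tw'}t^{s-1}\bigg[\sum_{k=0}^{\nu(t)-1}\binom{s-1}kp_k(t)t^{-k}+O(\e^{-ct})\bigg].
\end{equation}
Since $s\notin P_N$, the binomial coefficients are nonzero. So $|r(t)|\gg t^{\sigma-N}\e^{-ht}$ for large $t$, which excludes $h<0$. Hence $h=0$ and $\sigma\geq1$. Now $r(t)\to0$ forces $p_0=0$, so all residues of $f$ vanish.

Write $f(u)=\e(xu/T)/q(\e(u/T))$, where $x\in\R$ and $q$ is a polynomial with $q(0)\neq0$. The roots of $q$ are the numbers $\e(t/T)$ with $t\in\Po_T:=\Po\cap(0,T]$, and its degree is $n=\sum_{t\in\Po_T}\nu(t)$. Consider
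\[
V(\xi):=\sum_{t\in\Po_T}\res_{u=t}\frac{\e(\xi u/T)}{q(\e(u/T))}=\sum_{t\in\Po_T}\e(\xi t/T)V_t(\xi),
\]
where $V_t$ is a polynomial of degree exactly $\nu(t)-1$. For $\xi=1,\dots,n-1$, the number $V(\xi)$ is proportional to the sum of all finite residues of $y^{\xi-1}/q(y)$, so it vanishes.

Because $f$ has no residues, $V_t(x)=0$ for every $t$. Hence $V(\xi)/(\xi-x)$ is again an exponential polynomial. On $\Z$ it is a nonzero linear recurrence sequence of order $\sum_t(\nu(t)-1)\leq n-1$, with nonzero characteristic roots. So it cannot vanish at all of $1,\dots,n-1$. It follows that $x$ is one of these integers and that $V'(x)\neq0$.

Thus $f$ has period $T$, and so does $\e^{-tw'}p_1(t)$. The sum of the latter over $\Po_T$ is $\sum_{t\in\Po_T}\res_{u=t}(uf(u))=TV'(x)/(2\pi i)$. By \eqref{rescomm},
\[
r(t)=C_0(s-1)\e^{-tw'}p_1(t)t^{s-2}+O(t^{\sigma-3}).
\]
Summing period by period proves the lemma, with $C_1=C_0V'(x)/(2\pi i)$.
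\end{proof}

\subsection{On Theorem \ref{crit}}

We use Chebyshev's theorem \cite[Theorem 440]{HW}: if $\xi$ is irrational and $\xi'$ is real, then $\|k\xi+\xi'\|<3/k$ for infinitely many positive integers $k$. If $b_{j'}/b_j$ is irrational, then $d_j$ and $d_{j'}$ have at most one common zero. Applying the theorem to $d_{j'}$ along the zeros of $d_j$, we find that in the incommensurable case
\begin{equation}\label{cheb}
D(t)\leq d(t)\ll1/t\qquad\text{for infinitely many }t\in\Po.
\end{equation}

\begin{proof}[Proof of Theorem \ref{crit}]
Assume $(a)$ and $(b)$. Since $D\leq1$, we have $W(t)\to0$. By Lemma \ref{partial} and \eqref{H0}, the partial sums tend to $H_0(s)$ along admissible radii. By Lemma \ref{size}, the terms tend to $0$. Each unit interval contains an admissible point and boundedly many poles, so the series converges to $H_0(s)$.

Conversely, assume that the series converges, so that $r(t)\to0$. We first show that $W(t)\to0$. In the commensurable case this is Lemma \ref{comm}. In the incommensurable case, Lemma \ref{size} and \eqref{cheb} show that $tW(t)\to0$ along a sequence of poles. Hence
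\begin{equation}\label{either}
\text{either $h>0$, or $h=0$ and $\sigma<0$.}
\end{equation}
Now $W(t)/D(t)\to0$ along the poles with $d(t)\leq c_1$, by Lemma \ref{size}. The same holds along the other poles, because there $D(t)\geq c_1^N$. This is $(a)$. Finally, Lemma \ref{partial} shows that $\kappa_0\int_{r_0}^Rx^{s-1}dx$ has a limit along the admissible radii. As these meet every unit interval, $(b)$ follows.
\end{proof}

If $h>0$, then $z_m\neq0$ on $Q_0^\pm$, and so $\kappa_0=0$. Thus \eqref{either} implies $(b)$. The proof therefore shows that, in the incommensurable case, the series converges as soon as its terms tend to $0$.

\begin{proof}[Proof of Corollary \ref{sector}]
Sufficiency follows from Theorem \ref{crit}. For necessity, fix a vertical segment in $U$. It is enough to show that each $S_\phi$ with $\phi\in I_\psi$ converges on it.

The residue at $t\e^{i\phi}$ is $t^{s-1}\e^{i\phi s}q_{\phi,t}(s)$, where $q_{\phi,t}$ is a polynomial of degree less than $N$. If \eqref{plain} exists, then $t^{\sigma-1}\sum_\phi\e^{i\phi s}q_{\phi,t}(s)\to0$ at each point of the segment. The finitely many functions $s^k\e^{i\phi s}$ are linearly independent there. So all coefficients of $t^{\sigma-1}q_{\phi,t}$ tend to $0$, and hence so do the terms of every $S_\phi$.

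By the preceding remark, Theorem \ref{crit} and Lemma \ref{comm}, $S_\phi$ can then diverge only if $\phi$ is commensurable, $h_\phi=0$ and $\sigma\geq0$. By Lemmas \ref{partial} and \ref{comm}, for $s\neq0$ its partial sums are then a constant plus
\[
C_\phi\e^{i\phi s}\frac{R^s}s\big(1+o(1)\big)\quad\text{if }\sigma<1,\qquad C_\phi\e^{i\phi s}R^{s-1}\big(1+o(1)\big)\quad\text{if }\sigma\geq1,
\]
where $C_\phi\neq0$ does not depend on $s$. Suppose that there are such angles, and choose $s\neq0$ on the segment with $\sum_\phi C_\phi\e^{i\phi s}\neq0$. Then \eqref{plain} does not exist at $s$, a contradiction.
\end{proof}

\section{The abscissa of convergence}

\subsection{Absolute convergence}

The next lemma converts many moderately good approximations into one very good approximation. We write $|\cdot|$ for the maximum norm on $\R^{n+1}$, and number the coordinates $0,\dots,n$. In the lemma and its proof, all constants depend only on $n$.

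\begin{lemma}\label{lattice}
There is $C_*\geq2$ with the following property. Suppose that a translate of a lattice in $\R^{n+1}$ has at least $L\geq1$ points in $[C_*,2C_*]\times[-1,1]^n$. Then there are $\lambda_0,\dots,\lambda_n\in(0,1]$ and a point $x$ of this translate such that
\[
\lambda_0\cdots\lambda_n\ll1/L,\qquad x_0>0,\qquad|x_j|\ll\lambda_j\quad(0\leq j\leq n).
\]
\end{lemma}

\begin{proof}
Let $\mu_1\leq\dots\leq\mu_{n+1}$ be the successive minima of the lattice, and suppose that exactly $p$ of them are at most $1$. The cube $|v|\leq C_*$ contains $O(\prod_i(1+C_*/\mu_i))$ lattice points (see \cite{He}). So $\mu_1\cdots\mu_p\ll1/L$, once $C_*$ has been fixed.

Choose independent lattice vectors that realize the minima, and let $V_i$ be the span of the first $i$ of them. There are index sets $I_{n+1}\supset\dots\supset I_0=\emptyset$ with $|I_i|=i$ such that
\begin{equation}\label{proj}
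|v|\ll\max_{j\in I_i}|v_j|\qquad(v\in V_i).
\end{equation}
Indeed, given $I_i$, the projection of $V_{i-1}$ to $\R^{I_i}$ is a hyperplane. We remove from $I_i$ an index at which its equation has a coefficient of largest modulus. Put $\lambda_j:=\mu_i$ if $j\in I_i\smallsetminus I_{i-1}$ with $i\leq p$, and $\lambda_j:=1$ if $j\notin I_p$.

We claim that for $i\leq p$ and every $y\in\R^{n+1}$, some lattice vector $v\in V_i$ satisfies $|y_j-v_j|\ll\lambda_j$ for all $j\in I_i$. This is trivial for $i=0$. For $i\geq1$, take the vector of $V_i$ that agrees with $y$ on $I_i$, and round its coefficients in the chosen basis. This gives a lattice vector $v'\in V_i$ with $|y_j-v'_j|\ll\mu_i$ on $I_i$. The claim for $i-1$, applied to $y-v'$, gives a vector $v''\in V_{i-1}$. By \eqref{proj} we have $|v''|\ll\mu_i$, so $v=v'+v''$ works. Let $C_3$ be an implied constant valid for all $i$. It does not depend on $C_*$.

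Let $x^*$ be a point of the translate in the box. Suppose first that $0\notin I_p$, and apply the claim with $i=p$ and $y=x^*$. By \eqref{proj} we have $|v|\leq C_4$, where $C_4$ does not depend on $C_*$. We fix $C_*>C_4$, and then $x=x^*-v$ works.

If $0\in I_p$, apply the claim to $y=x^*-(2C_3\lambda_0,0,\dots,0)$. Again $|v|\ll1$, and $x=x^*-v$ works because $C_3\lambda_0\leq x_0\leq3C_3\lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{absc} (i)]
Divergence for $\sigma>1-\omega$ follows from Theorem \ref{crit}. Now let $\omega<\omega'<1-\sigma$. Then $h\geq0$, and
\begin{equation}\label{hyp}
\e^{-ht}/D(t)\ll t^{\omega'}\qquad(t\in\Po).
\end{equation}
If $h=0$, then $\omega'>1$ by \eqref{cheb}.

All but finitely many poles are covered by finitely many progressions $t(k)=t_0+kT$ $(k\geq1)$ in $\Po$, on each of which every $d_j$ vanishes either always or never. To see this, take a commensurability class of the $b_j$ and a common period $T$ of the corresponding $d_j$. These $d_j$ are constant on each progression of difference $T$, and the others vanish at most once on it.

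Fix such a progression. Label the non-vanishing $d_j$ by $j=1,\dots,n$, and write $d_j(t(k))=\|k\alpha_j+\beta_j\|$. Then $D=\Delta(d_1,\dots,d_n)$, where $\Delta(x):=(\min_jx_j)^{\nu-1}x_1\cdots x_n$ and $\nu$ is constant. By Lemma \ref{size}, it is enough to prove that
\begin{equation}\label{block}
\sum_{X<k\leq2X}\frac{\e^{-ht(k)}}{D(t(k))}\ll X^{\omega'}(\log X)^n\qquad(X=2,4,8,\dots).
\end{equation}

Group the $k$ according to the powers of two $\xi_j$ such that $\xi_j/2<d_j(t(k))\leq\xi_j$. We show that each $\xi_j$ takes $O(\log X)$ values. This is clear for the values exceeding $1/(8X)$. The integer points $(k,l)$ with $X<k\leq2X$ and $|k\alpha_j+\beta_j-l|\leq1/(8X)$ lie in a convex set of area $1/4$, so they are collinear. The corresponding numbers $k\alpha_j+\beta_j-l$ therefore form an arithmetic progression with at most $X$ terms. Apart from at most two terms, their moduli lie within a factor $X+1$ of each other. Hence there are $O((\log X)^n)$ groups.

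It remains to show that each group contributes $O(X^{\omega'})$ to \eqref{block}. On a group we have $D\asymp\Delta(\xi)$. If $h>0$, the contribution is at most a constant times the first term, and \eqref{hyp} applies.

Let $h=0$, and let the group have $L$ elements. Apply Lemma \ref{lattice} to the set of points
\[
\Big(\frac{C_*k}X,\ \frac{k\alpha_1+\beta_1-l_1}{\xi_1},\dots,\frac{k\alpha_n+\beta_n-l_n}{\xi_n}\Big)\qquad(k,l_1,\dots,l_n\in\Z).
\]
We obtain an integer $k$ with $1\leq k\ll\lambda_0X$ and $d_j(t(k))\ll\lambda_j\xi_j$. By \eqref{hyp} and $\omega'>1$,
\[
1\ll k^{\omega'}D(t(k))\ll X^{\omega'}\lambda_0\lambda_1\cdots\lambda_n\Delta(\xi)\ll X^{\omega'}\Delta(\xi)/L.
\]
So $L/\Delta(\xi)\ll X^{\omega'}$, as required.
\end{proof}

\subsection{Algebraic periods}

We recall Schmidt's subspace theorem \cite[Chapter VI]{Sc}. Let $L_1,\dots,L_n$ be independent linear forms in $n$ variables with algebraic coefficients, and let $\eta>0$. Then the nonzero integer solutions of $|L_1(x)\cdots L_n(x)|<|x|^{-\eta}$ lie in finitely many rational hyperplanes. The following consequence is standard.

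\begin{lemma}\label{schmidt}
Let $\alpha_i,\beta_i$ $(1\leq i\leq p)$ be real algebraic numbers such that $1,\alpha_1,\dots,\alpha_p$ are linearly independent over $\Q$, and let $\eta>0$. Then $\prod_i\|k\alpha_i+\beta_i\|\geq|k|^{-1-\eta}$ for all but finitely many $k\in\Z$.
\end{lemma}

\begin{proof}
Let $l_i$ be an integer nearest to $k\alpha_i+\beta_i$. Apply the subspace theorem, with exponent $\eta/2$, to the forms $x_0$, $k$ and $k\alpha_i+\beta_ix_0-l_i$ at the points $(x_0,k,l)=(1,k,l)$. Every large exception satisfies one of finitely many nontrivial rational equations $n'+n_0k+\sum_in_il_i=0$. Such an equation gives $k(n_0+\sum_in_i\alpha_i)=O(1)$. If it has a solution, the coefficient of $k$ is nonzero, so $k$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{absc} (ii) and (iii)]
The first claim of (ii) follows from \eqref{either}.

Take a compatible $\Lambda$ at which $\Omega$ is attained, and put $p:=\rk(\Lambda)-1$. Let $b'_0,\dots,b'_p$ be a basis of $\sum_{j\in\Lambda}\Z b_j$ with $b_0'>0$, and put $\alpha_i:=b_i'/b_0'$ for $1\leq i\leq p$. By compatibility, $b_j\mapsto\theta_j$ extends to a homomorphism from this group to $\R/\Z$. Let $\theta'_i\in\R$ represent the image of $b'_i$.

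Suppose that a large real number $t'$ satisfies $\|t'b'_i-\theta'_i\|\ll x$ for all $i$, where $x\leq1$. Then $d_j(t')\ll x$ for all $j\in\Lambda$. Moving $t'$ by $O(x)$, we reach a pole $t$ at which one of these $d_j$ vanishes and all are $O(x)$. They do not all vanish, since $\rk(\Lambda)\geq2$ and $t$ is large. So $d(t)\ll x$, and
\begin{equation}\label{small}
D(t)\ll x^{|\Lambda|-1}=x^{p\Omega}.
\end{equation}

Let $\theta=0$. Dirichlet's theorem gives infinitely many $k\geq1$ with $\|k\alpha_i\|\leq k^{-1/p}$ for all $i$. Taking $t'=k/b_0'$, we get $D(t)\ll t^{-\Omega}$ for infinitely many poles. With Theorem \ref{crit}, this completes the proof of (ii).

Now assume the hypothesis of (iii). It is enough to show that
\begin{equation}\label{expo}
\limsup_{t\in\Po,\ t\to\infty}\frac{-\log D(t)}{\log t}=\Omega.
\end{equation}

\textit{Lower bound.} Let $\eta>0$ be small and let $X$ be large. The lattice of points
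\[
\big(k/X,\ X^{1/p}(k\alpha_1-l_1),\dots,X^{1/p}(k\alpha_p-l_p)\big)\qquad(k,l_i\in\Z)
\]
has covolume $1$. A nonzero point of norm at most $X^{-\eta}$ would have $0<|k|\leq X^{1-\eta}$ and $\prod_i\|k\alpha_i\|\leq1/X$. For large $X$ this contradicts Lemma \ref{schmidt}. By Minkowski's second theorem, the product of the successive minima is at most $1$, so the last one is at most $X^{p\eta}$. Hence every cube of side $CX^{p\eta}$ contains a lattice point.

It follows that there is $k$ with $X\leq k\ll X^{1+p\eta}$ such that $t'=(k+\theta_0')/b_0'$ satisfies $\|t'b_i'-\theta_i'\|\ll X^{p\eta-1/p}$ for all $i$. Apply \eqref{small}, let $X\to\infty$, and then let $\eta\to0$. The left side of \eqref{expo} is at least $\Omega$.

\textit{Upper bound.} For $t\in\Po$, put $\Lambda_x:=\{j\in\JJ\,|\,d_j(t)\leq x\}$, and choose $j_0$ with $d_{j_0}(t)=0$. There is $c\in(0,1)$, independent of $t$, with two properties. First, $\Lambda_x$ is compatible for $x\leq c$. Indeed, for each incompatible set we can fix a relation $\sum n_jb_j=0$ with $\sum n_j\theta_j\notin\Z$, and then $\sum|n_j|d_j(t)\geq\|\sum n_j\theta_j\|>0$. Second, if $b_j/b_{j_0}\in\Q$, then $d_j(t)$ is either $0$ or larger than $c$. This holds because $d_j$ takes finitely many values on the zeros of $d_{j_0}$.

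If $d(t)>c$, then $D(t)\gg1$. Otherwise $\rk(\Lambda_x)\geq2$ for $d(t)\leq x\leq c$, and therefore
\[
-\log D(t)=\int_{d(t)}^1\big(|\Lambda_x|-1\big)\frac{dx}x\leq\Omega\int_{d(t)}^c\big(\rk(\Lambda_x)-1\big)\frac{dx}x+O(1).
\]
Go through $\Lambda_c$ in order of increasing $d_j(t)$, starting with $j_0$. Let $\Lambda'$ be the set of later indices at which the rank increases. Then $\rk(\Lambda_x)-1=|\Lambda'\cap\Lambda_x|$, so the last integral is at most $-\sum_{j\in\Lambda'}\log d_j(t)$.

Write $t=(k+\theta_{j_0})/b_{j_0}$ with $k\in\Z$. Then
\[
d_j(t)=\big\|k\,b_j/b_{j_0}+\theta_{j_0}b_j/b_{j_0}-\theta_j\big\|,
\]
and $1$ and the $b_j/b_{j_0}$ $(j\in\Lambda')$ are linearly independent over $\Q$. There are finitely many possible pairs $(j_0,\Lambda')$. So Lemma \ref{schmidt} gives $-\log D(t)\leq\Omega(1+\eta)\log t+O(1)$ for every $\eta>0$ and all large $t$. This proves \eqref{expo}.
\end{proof}

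\section*{Summary of abscissas}

The table gives the abscissa of $S_\phi(s)$ for $s\notin P_N$. The series converges to the left of it and diverges to the right, and Theorem \ref{crit} decides each point of the boundary line. The last row refers to the hypothesis of Theorem \ref{absc} (iii). Theorem \ref{main} holds in every case, on both sides of the line.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccc}
 & $h_\phi>0$ & $h_\phi=0$ & $h_\phi<0$\\ \hline
commensurable, $\kappa_\phi=0$ & $+\infty$ & $1$ & $-\infty$\\
commensurable, $\kappa_\phi\neq0$ & does not occur & $0$ & $-\infty$\\
incommensurable & $1-\omega_\phi$ & $1-\omega_\phi\leq0$ & $-\infty$\\
incommensurable, algebraic & $+\infty$ & $1-\Omega_\phi$ & $-\infty$
\end{tabular}
\end{center}

\end{document}
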